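\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\map}{\mathrm{map}}
\DeclareMathOperator{\Res}{Res}

\title{On the homotopy types of $\SU(n)$ gauge groups for almost all $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G_{k,n}$ be the gauge group of the principal $\SU(n)$-bundle over $S^4$ with second Chern class $k$. For all $n$ outside a set of density zero, we show that the Samelson product $S^3\wedge\SU(n)\to\SU(n)$ has order exactly $2n(n^2-1)$. For these $n$ we then classify the $p$-local homotopy types of $\G_{k,n}$ at every prime, including $p=2$.
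\end{abstract}

\maketitle

\section{Introduction}

The gauge group of a principal $G$-bundle $P\to X$ is the topological group of automorphisms of $P$ which induce the identity on $X$. If $G$ is a compact connected Lie group and $X$ is a finite complex, these groups fall into finitely many homotopy types \cite{CS}, even when there are infinitely many bundles. The basic problem is to determine these types.

The model case is $X=S^4$ and $G=\SU(n)$. Write $\G_{k,n}$ for the gauge group of the bundle with second Chern class $k$. Kono \cite{K} classified the homotopy types for $n=2$ by the greatest common divisor $(k,12)$, and Hamanaka and Kono \cite{HK} did so for $n=3$ by $(k,24)$. For general $n$, the number $(k,n(n^2-1))$ is a homotopy invariant \cite{S,HK}. Theriault proved that it classifies the local homotopy types at all primes for $n=5$ \cite{T3}, and at an odd prime $p$ for $n\le(p-1)^2+1$ \cite{T4}. Cutler and Theriault \cite{CT} proved that it classifies the local homotopy types of $\Omega\G_{k,4}$. For $\mathrm{Sp}(n)$, Kishimoto and Kono \cite{KK} found an analogous invariant and proved its completeness at large primes. The prime $2$ has been treated in low rank, one group at a time, most recently for $\mathrm{G}_2$ by Kameko \cite{Ka}.

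In this paper we give the classification at all primes for almost all $n$. It turns out that the known invariant is almost never complete. Let $v_p$ denote the $p$-adic valuation.

\begin{theorem}
\label{main1}
Fix $j\ge1$. For all but finitely many $n$ such that $2^j\nmid n(n+1)$, the following holds at every prime $p$: the groups $\G_{k,n}$ and $\G_{l,n}$ are $p$-locally homotopy equivalent if and only if
$$v_p((k,2n(n^2-1)))=v_p((l,2n(n^2-1))).$$
\end{theorem}

For instance, this covers all sufficiently large $n\equiv1\bmod4$. The integers $n$ with $2^j\mid n(n+1)$ have density $2^{1-j}$, so the classification holds outside a set of density zero.

The number $2n(n^2-1)$ is the order of a Samelson product. Let $\epsilon$ be a generator of $\pi_3(\SU(n))$, and let $N_n$ be the order of $\langle\epsilon,1\rangle\colon S^3\wedge\SU(n)\to\SU(n)$. We assume $n\ge3$ from now on.

\begin{theorem}
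\label{main2}
Fix $j\ge1$. Then $N_n=2n(n^2-1)$ for all but finitely many $n$ such that $2^j\nmid n(n+1)$.
\end{theorem}

Principal $\SU(n)$-bundles over a closed simply connected $4$-manifold are also classified by the second Chern class, and we get:

\begin{corollary}
\label{spin}
Theorem \ref{main1} holds, with the same exceptional values of $n$, for gauge groups over any closed simply connected spin $4$-manifold.
\end{corollary}

\begin{remark}
Exceptions do occur, since $N_3=24$ and $N_5=120$ \cite{HK,T3}. For every exceptional $n$, the classification holds with $n(n^2-1)$ in place of $2n(n^2-1)$, by Propositions \ref{classify} and \ref{upper}. We do not prove that the set of all exceptions is finite. Our proof is by compactness and gives no bound for the exceptions, and it does not decide the families $n=2^i$ and $n=2^i-1$.
\end{remark}

\begin{remark}
The upper bound for $N_n$ uses Lundell's unstable Bott map \cite{Lu} and the stable retraction of a Stiefel manifold onto its stunted projective space \cite{J,C}. Related tools were brought to gauge groups in \cite{T4} and \cite{CT}, respectively. The main point of the paper is the lower bound. The bounds in \cite{HK,KK} come from unstable $K$-theory of suspensions, such as quasi-projective spaces. We use instead the second stage of Miller's filtration \cite{M}, which leads to a $2$-adic congruence in three variables. Its proof was suggested by James periodicity and Lin's theorem, but it uses neither.
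\end{remark}

\section{Local homotopy types of gauge groups}

In this section $G=\SU(n)$. By \cite{G,AB} there is a homotopy fibration
$$\G_{k,n}\to G\xrightarrow{\partial_k}\Omega^3_0G,$$
and by \cite{L} the map $\partial_k$ is adjoint to $k\langle\epsilon,1\rangle$. We recall the following from \cite{B,HK}; see also \cite[proof of Lemma 2.1]{CT}.

\begin{lemma}
\label{known}
\begin{enumerate}
\item The Samelson product of $\epsilon$ and a generator of $\pi_{2n-1}(G)$ is killed by $n(n+1)$.
\item Let $Z=S^{2n-4}\vee S^{2n-2}$ for $n$ even and $Z=\Sigma^{2n-6}\C P^2$ for $n$ odd. There is a map $\Sigma Z\to G$ whose Samelson product with $\epsilon$ has order $n(n^2-1)$.
\end{enumerate}
\end{lemma}

Together with Proposition \ref{upper} below, this shows that $N_n$ is $n(n^2-1)$ or $2n(n^2-1)$.

\begin{proposition}
\label{classify}
Let $Y$ be a product of finitely many, possibly zero, copies of $\Omega^2G$. Then $\G_{k,n}\times Y$ and $\G_{l,n}\times Y$ are $p$-locally homotopy equivalent if and only if $v_p((k,N_n))=v_p((l,N_n))$.
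\end{proposition}

\begin{proof}
Localize at $p$. If the valuations agree, then $\partial_l$ is the composite of $\partial_k$ and a power map of degree prime to $p$, so their fibers are equivalent, as in \cite[Lemma 3.1]{T2}.

Conversely, suppose $\G_{k,n}\times Y\simeq\G_{l,n}\times Y$. We have $[Z,G]=0$, and $[Z,Y]$ and $[\Sigma^4Z,G]$ are finite. Moreover $[Z,\G_{k,n}]=[\Sigma^4Z,G]/k\Gamma$, where $\Gamma$ is the image of $[\Sigma Z,G]$ under $\partial_1$. Hence $|k\Gamma|=|l\Gamma|$, and Lemma \ref{known} gives $v_p((k,n(n^2-1)))=v_p((l,n(n^2-1)))$.

It remains to exclude the case where $p=2$, $\partial_l$ is trivial, $\partial_k$ is not, and $n(n^2-1)$ divides $k$ locally. In this case $\G_{l,n}\to G$ has a section, and we get a map
$$f\colon G\to\G_{l,n}\times Y\simeq\G_{k,n}\times Y\to G$$
with $\partial_k\circ f\simeq*$. By Lemma \ref{known}(1), each of the three maps is an isomorphism on $\pi_{2n-1}$ modulo torsion. Let $d_c$ be the degree of $f$ on the indecomposables of $H^{2c+1}(G)$, so that $d_{n-1}$ is odd. The Chern character identifies the indecomposables of $K^*(G)$ with the span of the series $e^{qt}-1$ modulo $t^n$, and $f$ multiplies $t^c$ by $d_c$. Applying $f$ to $e^t-1$, we find $m_q\in\Z_{(2)}$ with $d_c=\sum_qm_qq^c$ for $1\le c<n$. So all $d_c$ are odd and $f$ is an equivalence. Then $\partial_k$ is trivial, a contradiction.
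\end{proof}

\begin{proof}[Proof of Corollary \ref{spin}]
By \cite[Theorem 1.1]{T1}, the gauge group over such a manifold is homotopy equivalent to $\G_{k,n}\times(\Omega^2G)^b$, where $b$ is the second Betti number. Apply Proposition \ref{classify} and Theorem \ref{main2}.
\end{proof}

\section{Unstable Bott maps}

From now on $G=\U(n)$. Let $\epsilon$ be the inclusion of $\SU(2)$ on the last two coordinates. Then $\langle\epsilon,1_G\rangle$ factors through the retraction $G\to\SU(n)$ which rescales the first column, so it also has order $N_n$. In this section we prove:

\begin{proposition}
\label{upper}
$N_n$ divides $2n(n^2-1)$.
\end{proposition}

Put $W_m=\U(m)/\U(m-2)$ and $W=W_{n+2}$. Let $i\colon S^{2n+1}=\U(n+1)/\U(n)\to W$ be the inclusion, and let $\pi$ denote the projections of $G$ and $W_n$ to $S^{2n-1}$. Let $\LL\subset[S^4\wedge G,W]$ be the subgroup of classes which lift to $\U(n+2)$. It is the kernel of the boundary map to $[S^3\wedge G,G]$. It is preserved by precomposition with complex conjugation $\kappa\colon G\to G$. For a based map $\phi\colon G\to G$, it is also preserved by the operation $(\phi\cdot f)(s,g)=\phi(g)f(s,g)$, which lifts to conjugation by $\phi(g)$.

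We first describe some classes which come from $[S^4\wedge W_n,W]$. Regard $\C^2\subset\C^m$ as the span of the last two coordinates. For a line $L\subset\C^2$, let $S_m(L)$ be the unit sphere of $\mathrm{Hom}(L,\C^m)$, based at the inclusion. Let $\E_m$ be the spectrum of sections of $L\mapsto\Sigma^\infty S_m(L)$ over $\C P^1$. Restriction of frames to lines gives $s_m\colon\Sigma^\infty W_m\to\E_m$. The space $W_m$ has cells in dimensions $2m-3$, $2m-1$ and $4m-4$, and $s_m$ is an equivalence on the first two; this is the stable retraction of \cite{J,C}. Since $\dim S^4\wedge W_n=4n$, Freudenthal's theorem gives
$$[S^4\wedge W_n,W]\cong\{S^4\wedge W_n,\E_{n+2}\}.$$

Call a class \emph{linear} if it factors through $1\wedge s_n$. Linear classes form the group $\{S^4\wedge\E_n,\E_{n+2}\}$, and both spectra are of the form $S^{2n+1}\cup_{n\eta}e^{2n+3}$. So a linear class has a pair of degrees. For $n$ odd it is determined by them, and for $n$ even the group is $\Z^2\oplus\Z/2$, where $\Z^2$ records the degrees. A linear class whose second degree is zero factors through $i$. Classes which factor through $\pi$ are linear. Precomposition with $\kappa$ preserves linear classes and multiplies their degrees by $(-1)^{n-1}$ and $(-1)^n$.

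\begin{lemma}
\label{family}
Let $j_b\colon\C^n\to\C^{n+2}$, $b\in B$, be a family of isometries, defined up to scalars, with $j_b(\C^{n-2})\subset\C^n$. The homomorphisms $g\mapsto1+j_b(g-1)j_b^*$ induce a map $B_+\wedge W_n\to W$, and this is stably compatible with a map $B_+\wedge\E_n\to\E_{n+2}$. The latter is constant over those $b$ with $j_b(\C^n)=\C^n$.
\end{lemma}

\begin{proof}
The homomorphisms send $\U(n-2)$ into $\U(n)$, and $j_b^*$ sends $\C^2$ into $\C^2$. Put $L'=j_b^*L$. When $L'\ne0$, the restriction of $1+j_b(g-1)j_b^*$ to $L$ is the image of $g|_{L'}$ under a based map $S_n(L')\to S_{n+2}(L)$. This map is continuous in $(b,L)$ and tends to the constant map as $j_b^*|_L\to0$. These maps induce the required map of section spectra.
\end{proof}

For a quaternion $b$ with $|b|\le1$, let $j_b$ be the identity on $\C^{n-2}$ and $y\mapsto(by,\sqrt{1-|b|^2}\,y)$ on $\C^2=\mathbb{H}$. For $|b|=1$ the homomorphism is conjugation by $\epsilon(b)$. So Lemma \ref{family} gives a linear class $\theta$ whose boundary is $\pm\langle\epsilon,1_G\rangle$.

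Next we recall the Bott map, cf.\ \cite{Lu}. Regard $\C^m$ as the polynomials in $X$ of degree less than $m$. Multiplication by $z_0+z_1X$, followed by Gram--Schmidt, gives isometries $j_z\colon\C^m\to\C^{m+1}$ defined up to scalars for $z\in S^2=\C P^1$. The associated homomorphisms $\Phi_z\colon\U(m)\to\U(m+1)$ are compatible as $m$ varies, and $\Phi_z$ is the inclusion at the basepoint $*=[1:0]$.

Put $K=\U(n-1)$, and choose a lift $\varrho\colon D^{2n-1}\to G$ of the characteristic map of the top cell of $S^{2n-1}$. Writing $g=\varrho(v)h$ with $h\in K$ gives a collapse map $G\to S^{2n-1}\wedge K_+$. The based action of $\SO(2n+1)$ on $S^{2n+1}$, this collapse map and $i$ give a homomorphism
$$J\colon\pi_2\map(K,\SO(2n+1))\to[S^{2n+3}\wedge K_+,S^{2n+1}]\to[S^4\wedge G,W].$$
Define $\lambda,\lambda'$ in its domain by $\lambda_z(h)=\Phi_z(h)h^{-1}$ and $\lambda'_z(h)=\lambda_z(\bar h)$. On $\U(n)$, complex conjugation is conjugation by an element of the connected group $\SO(2n+1)$. Since $\lambda'_{\bar z}(h)=\overline{\lambda_z(h)}$, we get
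\begin{equation}
\label{conj}
\lambda'=-\lambda,\qquad J\lambda\circ\kappa=(-1)^nJ\lambda'=-(-1)^nJ\lambda.
\end{equation}

\begin{lemma}
\label{Bott}
There is a linear class $r$ of degrees $(\pm n(n-1),\pm n(n+1))$ such that $\rho=r\pm nJ\lambda$ lies in $\LL$ for one choice of the sign.
\end{lemma}

\begin{proof}
Let $e$ be the basepoint of $S^{2n+1}\subset W$. The formula $d(w,v)=\varrho(v)^{-1}\Phi_w(\varrho(v))e$ defines a map $S^2\wedge S^{2n-1}\to S^{2n+1}$. For $g=\varrho(v)h$ put
$$F(z,w,g)=\Phi_z\Phi_w(g)\,e,\qquad F'(z,w,g)=\Phi_z(\varrho(v))\,d(w,v).$$
These maps $(S^2\times S^2)_+\wedge W_n\to W$ agree over $S^2\vee S^2$. Let $r$ be their difference element. Stably it is the $S^4$-component of $F-F'$. It is linear, because Lemma \ref{family} applies to $F$, and $F'$ factors through $\pi$.

Multiply $F$ and $F'$ on the left by $g\Phi_z(g)^{-1}$. This factor is $1$ at $z=*$, so the difference element is still $r$. Both maps become constant for $w=*$, so we may restrict them to the summand $S^4$ of $(S^2\times S^2)/(S^2\times*)\simeq S^2\vee S^4$. The first map lifts to $\U(n+2)$ as
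$$\omega=g\,\Phi_z(g)^{-1}\,\Phi_z\Phi_w(g)\,g^{-1}.$$
The second is $\varrho(v)\lambda_z(h)^{-1}d(w,v)$. After contracting the factor $\varrho(v)$ to $1$, it gives $-\deg(d)J\lambda$. Thus $r-\deg(d)J\lambda\in\LL$.

Let $V$ be the canonical bundle on $\Sigma G$. The clutching function $\Phi_z(g)$ gives the tensor product of $V$ with a Hopf bundle, plus a bundle pulled back from $S^2$. So $\Phi_w(g)g^{-1}$ and $\omega|_{S^4}$ represent $\pm\beta(V-n)$ and $\pm\beta^2(V-n)$, where $\beta$ is the Bott class. Their Chern classes $c_{j+1}$ and $c_{j+2}$ are, respectively, suspensions of $\pm jc_j(V)$ and $\pm j(j+1)c_j(V)$. Since $J\lambda$ is trivial in cohomology, we get $\deg d=\pm n$ and the stated degrees of $r$.
\end{proof}

\begin{lemma}
\label{Jlambda}
$2n(n+1)J\lambda\in\LL$.
\end{lemma}

\begin{proof}
The two lower cells of $W$ form, $G$-equivariantly, the Thom space of $\R\oplus\mathrm{Hom}(L,\C^n)$ over $\C P^1$, and $i$ is the inclusion of a fiber. Pull this bundle back along a map of degree $\pm2$. Compare it with $S^2\times\R^{2n+1}$, on which $K$ acts over $z$ by $\Phi_{z^2}$. For the right sign, both $K$-vector bundles are the sum of a trivial bundle $\R^3$ and the tensor product of $\C^{n-1}$ with the same line bundle. Hence there are based maps $i_z\colon S^{2n+1}\to W$ with
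$$i_*=i,\qquad h\circ i_z=i_z\circ\Phi_{z^2}(h)\quad(h\in K).$$
They represent a class $\chi\in\pi_2(\Omega^{2n+1}W,i)\cong\pi_{2n+3}(W)$ of degree $\pm2$.

Let $\phi(g)=g\bar g^{-1}$. As a based map into $\SO(2n+1)$ it is null homotopic, so it fixes every class which factors through $i$. The class $\rho$ is the sum of such a class and $\pm\frac{n(n+1)}2\chi\pi$. Therefore
$$\tfrac{n(n+1)}2(\phi\cdot\chi\pi-\chi\pi)=\pm(\phi\cdot\rho-\rho)\in\LL.$$
After contracting $\varrho(v)$ again, $\phi\cdot\chi\pi$ is represented in $\pi_2\map(K,\Omega^{2n+1}W)$ by
$$\phi(h)\circ i_z=i_z\circ\lambda_{z^2}(h)\,\phi(h)\,\lambda'_{z^2}(h)^{-1}.$$
Deform the middle factor $\phi(h)$ to $1$. The result is the image of the pair $(1_{S^2},2\lambda-2\lambda')$ under the composition map from $S^2\times\map(K,\SO(2n+1))$. So $\phi\cdot\chi\pi=\chi\pi+J(2\lambda-2\lambda')=\chi\pi+4J\lambda$ by \eqref{conj}.
\end{proof}

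\begin{proof}[Proof of Proposition \ref{upper}]
Put $r_\pm=r\pm(-1)^nr\kappa$. The degrees of $r_+$ and $r_-$ are $(0,\pm2n(n+1))$ and $(\pm2n(n-1),0)$. For $n$ even, $r$ is twice a linear class plus a torsion class, so $r_\pm$ have no $\Z/2$-component. Hence for every $n$, the class $2n(n^2-1)\theta$ is an integral combination of $r_+$ and $(n+1)r_-$. By \eqref{conj} and Lemma \ref{Bott}, $\LL$ contains $r_+$ and $r_-\pm2nJ\lambda$. By Lemma \ref{Jlambda} it contains $(n+1)r_-$. Thus $2n(n^2-1)\theta\in\LL$.
\end{proof}

\section{Unstable $K$-theory}

Put $x=e^t-1$ and $x_i=e^{t_i}-1$. Consider an array of rational numbers $g(A,B)$, indexed by $1\le A,B\le n$ with $A+B+1\ge n$. It defines a linear map
$$\delta\colon t^n\Q[[t]]\to\Q[t_1,t_2]/(t_1^n,t_2^n),\qquad\delta(t^c)=\sum_{A+B+1=c}g(A,B)\,t_1^{A-1}t_2^{B-1}.$$
We say that $g$ is \emph{$n$-integral} if $\delta$ maps $x^n\Z[[x]]$ into $\Z[x_1,x_2]/(x_1^n,x_2^n)$.

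\begin{proposition}
\label{obstruction}
Suppose $N_n=n(n^2-1)$, and put $\nu=v_2(n+1)$. There is an $n$-integral array $g$ such that $v_2(g(E-1,E-1))=\nu$ for every multiple $E$ of $2^{\nu+2}$ with $n/2<E\le n$.
\end{proposition}

\begin{proof}
Let $Q_n=\Sigma\C P^{n-1}_+\subset G$ be the quasi-projective space, and let $F=Q_n\cdot Q_n$. This is the subcomplex of $G$ whose homology is spanned by the Pontrjagin products of length at most two \cite{J,M}. Put $X=\Sigma F$, and let $X'$ be the mapping cone of the Hopf construction $Q_n*Q_n\to X$. Then $X'$ maps to the projective plane of $G$, so it carries a bundle $V$ of rank $n$, with Chern classes $c_A$. We have $X'/X=\Sigma Q_n\wedge\Sigma Q_n$. The collapse map sends $c_A\otimes c_B$ to $\pm c_Ac_B$, with a fixed sign, and its kernel consists of the antisymmetric tensors \cite{BT}. Thus $H^*(X')$ is $\Z[c_1,\dots,c_n]$ modulo triple products.

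Put $k=n(n^2-1)$. Since $k\langle\epsilon,1_G\rangle=0$, the adjoint Whitehead product vanishes. So there is a bundle $\xi$ of rank $n$ on $S^4\times X$ with stable class $V+kb+by$. Here $b$ generates $\widetilde K(S^4)$, $\ch(b)=u$ generates $H^4(S^4)$, and $y\in\widetilde K(X)$. The group $\widetilde K(X)\cong\widetilde K(\Sigma Q_n)$ is spanned by the classes $\lambda^q(V-n)$, $1\le q\le n$. Write $y=\sum_q(-1)^{q-1}m_q\lambda^q(V-n)$ with $m_q\in\Z$. This formula extends $y$ to $X'$, and hence extends $\xi$ to a virtual bundle $\widetilde\xi$ on $S^4\times X'$. On $Y=(S^4\times X)\cup(*\times X')$ it is the stable class of the bundle $\xi\cup V$. So we get a map of pairs
$$\varphi\colon(S^4\times X',Y)\to(B\U,B\U(n)).$$

Classes of positive degree in $H^*(S^4\times X')$ act trivially on $H^*(S^4\times X',Y)$. So $\varphi^*$ factors through the restriction
$$H^*(B\U,B\U(n);\Q)\to H^*(\Sigma Q_\infty,\Sigma Q_n;\Q)=t^n\Q[[t]],\qquad c_{j+1}\mapsto(-1)^jt^j.$$
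This gives a map $\delta$ as above, and so an array $g$. The restriction is onto in $K$-theory, since $\gamma^{j+1}\mapsto\pm e^tx^j$. By naturality of the Chern character, $g$ is $n$-integral. Moreover, for $A\le n<2A+2$, the coefficient of $uc_A^2$ in $c_{2A+2}(\widetilde\xi)$ is $\pm g(A,A)$.

We compute this coefficient from
$$c(\widetilde\xi)=c(V)(1-ku)\Bigl(1+u\sum_j(-1)^{j+1}(j+1)!\,\ch_j(y)\Bigr).$$
Put $\mu_j=\sum_qm_qq^{j-1}$ and $s_j=j!\,\ch_j(V)$. Modulo triple products, Newton's formula gives $s_j=(-1)^{j-1}j(c_j-\frac12\sum_{A+B=j}c_Ac_B)$. Likewise $(-1)^{q-1}\lambda^q=\psi^q/q-\frac12\sum_{a+a'=q}\psi^a\psi^{a'}/aa'$ on $V-n$. Hence
$$\ch_j(y)=\frac{\mu_js_j}{j!}+\frac12\sum_{A+B=j}e_{A,B}\frac{s_As_B}{A!\,B!},\qquad e_{A,B}\in\Z.$$
The coefficient of $uc_j$ in $c_{j+2}(\widetilde\xi)$ is therefore $j(j+1)\mu_j-k$. Since $c_{n+1}(\xi)=0$, we get $\mu_{n-1}=n+1$. The quadratic terms give
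$$\pm g(A,A)=A(A+1)\mu_A-A(2A+1)\mu_{2A}+\frac{A^2(2A+1)}2\binom{2A}Ae_{A,A}.$$

Take $A=E-1$. The first and third terms are divisible by $2^{\nu+1}$, because $v_2\binom{2A}A$ is the binary digit sum of $A$. Also $q^{2A-1}\equiv q^{n-2}\bmod2^{\nu+1}$ for all $q$. Indeed the exponents are congruent modulo $2^\nu$, and both are at least $\nu+1$. So $\mu_{2A}\equiv n+1\bmod2^{\nu+1}$, and the result follows.
\end{proof}

\section{$2$-adic congruences}

The purpose of this section is to prove the following.

\begin{proposition}
\label{congruence}
Let $n$ run through an increasing sequence which converges in $\Z_2$ to $\hat n\ne0,-1$, and let an $n$-integral array $g$ be given for each term. After passing to a subsequence, there are integers $E$ with $n/2<E\le n$ such that, in $\Z_2$, $E$ converges to $0$ and $g(E-1,E-1)$ converges to an element of $2(\hat n+1)\Z_2$.
\end{proposition}

The idea is that a row of $g$ whose index is $2$-adically near $0$ or $-1$ is interpolated by a continuous function. This function must vanish at the corner of the array, and it satisfies a congruence of Kummer type.

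Put $\sigma=t/2$ and $\tau=x/2$. Then $\sigma=\frac12\log(1+2\tau)$, $d\sigma=d\tau/(1+2\tau)$, $\Z_2[[\sigma]]=\Z_2[[\tau]]$, and $\sigma\equiv\tau+\tau^2\bmod2$. It follows that
\begin{gather}
\label{slope}
v_2(\text{coefficient of $\tau^j$ in $\sigma^b$})\ge j/2-b\qquad(b\ge0),\\
\label{binom}
\Res\sigma^b\tau^{-b-d-1}d\sigma\equiv\tbinom bd\bmod2\qquad(b\in\Z,\ d\ge0).
\end{gather}
An array $g$ defines a trilinear form on Laurent series by $\Lambda(\sigma^c,\sigma^{-A},\sigma^{-B})=g(A,B)$ for $c=A+B+1$, all other triples of monomials giving $0$. For an $n$-integral array we put $g(A,B)=0$ if $A\le0$ or $B\le0$. Then $\Lambda(F,f_1,f_2)=2\Res\delta(F)f_1f_2\,dt_1dt_2$, so
\begin{equation}
\label{band}
v_2(\Lambda(\tau^{a_1},\tau^{a_2},\tau^{a_3}))\ge1-a_1-a_2-a_3
\end{equation}
for $a_1\ge n$ and $a_2,a_3\ge-n$. In particular $g$ takes values in $\Z_2$.

Fix $m\in\{1,2\}$. The \emph{excess} of a pair $(\sigma^c,\sigma^{-a})$ or $(\tau^c,\tau^{-a})$ is $d=a+m-1-c$. For a function $L$ on an interval of integers, define a bilinear form $[L]$ by $[L](\sigma^c,\sigma^{-a})=L(c)$ if $d=0$, and $0$ otherwise. Thus
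$$[L](\sigma^c,f)=L(c)\Res\sigma^{c-m}f\,d\sigma,\qquad[L](F,\sigma^{m-1-c})=L(c)\Res F\sigma^{-c-1}d\sigma,$$
and $[L](\tau^c,\tau^{-a})$ depends only on the values of $L$ on $[c,c+d]$.

\begin{lemma}
\label{continuation}
Let $w\ge0$, let $D\ge w+3$ be a power of $2$, and put $\ell=16D$. Let $I$ be an interval whose endpoints are congruent to $\ell/2$ modulo $\ell$. Suppose $L\colon I\to\Z_2$ satisfies $[L](\tau^c,\tau^{-a})\equiv0\bmod2^u$ whenever $w<d\le\ell$ and $[c,c+d]\subset I$. If $L\equiv0\bmod2^u$ at $\ell$ consecutive integers, then $L\equiv0\bmod2^u$ on $I$.
\end{lemma}

\begin{proof}
If not, divide $L$ by the largest possible power of $2$ and reduce modulo $2$. Then $L\ne0$. Replacing $L(c)$ by $L(m-1-c)$ transposes the form and reflects $I$, keeping its endpoints at distance at least $7D$ from all multiples of $\ell$. So we may assume that $L(c_0)\ne0$ and that $L$ vanishes on $(c_0,c_0+\ell]\subset I$.

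Let $c\le c_0$, and let $(\sigma^c,\tau^{-a})$ have excess $d$ with $c_0-c+w<d\le\ell$. Expand $\sigma^c$ in powers $\tau^{c'}$. The terms with $c'>c_0$ pair to zero since $L$ vanishes there, and the others pair to zero since their excess exceeds $w$. By \eqref{binom}, $L(c)\binom{c-m}d=0$. The binomial coefficient is odd when $d$ is the least non-negative residue of $c-m$ modulo $\ell$. So this residue is at most $c_0-c+w$ whenever $L(c)\ne0$.

Taking $c=c_0$, we find a multiple $\ell_0$ of $\ell$ with $\ell_0\le c_0<\ell_0+D$. The same bound then shows that $L$ vanishes on $[\ell_0-2D,\ell_0)\subset I$. Let $c_1$ be the least $c\ge\ell_0$ with $L(c)\ne0$, and put $a=c_1-m+1$. By \eqref{binom},
$$[L](\tau^{c_1-D},\sigma^{-a})=L(c_1)\tbinom{-c_1-1}D=\tbinom{c_1+D}D=1.$$
Now expand $\sigma^{-a}$ in powers of $\tau$. The leading term pairs to zero since $D>w$, and the others pair to zero since $L$ vanishes on $[c_1-D,c_1)$. This is a contradiction.
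\end{proof}

For a continuous function $M\colon\Z_2\to\Z_2$, put $M^*(c)=cM(c-1)$ if $m=1$, and $M^*(c)=c(c-1)M(c-2)$ if $m=2$. By Mahler's theorem, for each $u$ there is a polynomial $\Pi$ with $\Pi\equiv M\bmod2^u$ on $\Z_2$. With $\partial=d/d\sigma=(1+2\tau)d/d\tau$, we have $[\Pi^*](F,f)=\Res(\Pi(\sigma\partial)\partial^mF)f\,d\sigma$. So \eqref{slope} gives a constant $C$, depending only on $\Pi$, such that
\begin{equation}
\label{model}
v_2([\Pi^*](\tau^c,\tau^{-a}))\ge d/2-C\qquad\text{for all }c,a.
\end{equation}

\begin{lemma}
\label{Kummer}
Let $g\colon\Z^2\to\Z_2$ satisfy \eqref{band} for all $a_1,a_2,a_3\in\Z$. There are continuous functions $M_1,M_2\colon\Z_2\to\Z_2$ such that
$$g(c,-1)=cM_1(c-1),\qquad g(c-1,0)=c(c-1)M_2(c-2)\qquad(c\ge2).$$
If $M_2$ has a zero, then $M_1(j)-M_1(j')\in2(j-j')\Z_2$ for all $j,j'\in\Z_2$.
\end{lemma}

\begin{proof}
\emph{Step 1: a family of measures.} By \eqref{binom}, $\Lambda(1,\tau^{-j},1)$ is a unit multiple of $g(-1,0)$ for odd $j>0$. So \eqref{band} gives $g(-1,0)=0$. By symmetry, $\Lambda$ vanishes on all triples of power series. Hence for $a,b\in\Z_2$ there is a unique power series $\mathcal A$ with $\Lambda(e^{at},f,e^{bt})=2\Res\mathcal Af\,dt$, and $\mathcal A\in\Z_2[[x]]$ by \eqref{band}. Therefore $\mathcal A=\int e^{rt}d\mu_{a,b}(r)$ for a $\Z_2$-valued measure $\mu_{a,b}$ on $\Z_2$ \cite[Chapter 12]{W}. Its moments are the binary forms
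\begin{equation}
\label{moments}
\mu_{a,b}(r^j)=\sum_{i=0}^{j+2}\frac{j!\,g(j+1,-i)}{(j+2-i)!\,i!}\,a^{j+2-i}b^i.
\end{equation}

\emph{Step 2: $\mu_{a,b}$ is supported on $a+b+2\Z_2$.} Write $\sigma,\sigma',\sigma''$ for the variables of the three arguments of $\Lambda$. Let $b$ be even, and apply $\Lambda$ to $F(\sigma+b\sigma'')f(\sigma')$, expanding in powers of $b\sigma''/\sigma$. The expansion converges $2$-adically. It gives the form $[L]$, for $m=2$, with
$$L(c)=\sum_{i\ge0}\tbinom cib^ig(c-1,-i).$$
The substitution $\sigma\mapsto\sigma+b\sigma''$ sends $\tau$ to $\tau(1+R)$, where
$$R=(1+2\tau)\bigl((1+2\tau'')^b-1\bigr)/2\tau.$$
All coefficients of $R$ are even, and those of total degree $j$ are divisible by $2^j$. So \eqref{band} gives $v_2([L](\tau^c,\tau^{-a}))\ge d$.

By \eqref{moments}, $L(c)=c(c-1)\mu_{1,b}(r^{c-2})$ for $c\ge2$. Let $M(j)$ be the integral of $r^j$ against $\mu_{1,b}$ over the odd numbers. It extends continuously to $j\in\Z_2$, and $L(c)-M^*(c)\to0$ as $c\to+\infty$. By \eqref{model}, Lemma \ref{continuation} applies to $L-\Pi^*$ for each $u$, and so $L=M^*$. Thus all moments of the even part of $\mu_{1,b}$ vanish, which proves the claim for $\mu_{1,b}$. The claim for $\mu_{b,1}$ follows by symmetry, and the claim for all odd $a+b$ follows by homogeneity of \eqref{moments}.

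For the remaining case, consider $\mu_{a,s-a}(r^i(r^2-s^2)^j)$. It is a form of degree $2j+i+2$ in $(a,s)$, and its values for $s=1$ are divisible by $8^j$. So its coefficients lie in $8^j\Z_2/(2j+i+2)!\subset2^{j-i-2}\Z_2$. Let $s$ be even, and let $j\to\infty$ through powers of $2$. Then $(r^2-s^2)^j$ converges uniformly to the characteristic function of the odd numbers. So the odd part of $\mu_{a,s-a}$ vanishes.

\emph{Step 3: two integral forms.} By Step 2, we may push $\mu_{a,b}$ forward to a measure $\mu'_{a,b}$ in the variable $y=(r-a-b)/2\in\Z_2$. Then $P_j=\mu'_{a,b}(y^j)$ is a form of degree $j+2$ with values in $\Z_2$. We claim that $P_0,P_1,P_2$ have coefficients in $\Z_2$.

Let $P$ be a $\Z_2$-valued form of degree at most $4$. Suppose that $2^hP$ is integral and non-zero modulo $2$, with $h\ge1$. Its reduction vanishes on $\mathbb P^1(\mathbb F_2)$, so it is $ab(a+b)q$ with $q\ne0$ of degree at most $1$. It has a simple zero in $\mathbb P^1(\mathbb F_2)$, which forces $h=1$. Then $P$ is non-constant modulo $2$ on exactly those non-zero residue classes of $(a,b)$ modulo $2$ where $q$ does not vanish. There are three such classes if $\deg P=3$, and two if $\deg P=4$. For an integral form there are none. Since $P_1\equiv P_2\bmod2$ as functions, both are integral. So is $P_0$, which has degree $2$.

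\emph{Step 4: the congruence.} For a polynomial $\phi(y)$ put $\Xi(\phi)=\frac d{db}\mu'_{1,b}(\phi)|_{b=0}$. The derivative of $\binom bi$ at $0$ is $\pm1/i$. So if $\phi$ has degree $i$ and values in $2^h\Z_2$, then
$$v_2(\Xi(\phi))\ge h-\lfloor\log_2(i+2)\rfloor.$$
Put $a_i=2^i\,\Xi(y^i)$. Then $a_0\in\Z_2$, and $v_2(a_i)\ge1+\lfloor\log_2i\rfloor$ for $i\ge1$. Indeed, for $i\le2$ this is Step 3. For $i=3,4$, apply the estimate to $y^3-y$ and $y^4-y^2$, and for $i\ge5$ apply it to $y^i$.

Put $M_2(j)=\mu_{1,0}(r^j)$ and $M_1(j)=\frac d{db}\mu_{1,b}(r^j)|_{b=0}$. These give the stated formulas by \eqref{moments}. Since $r=1+b+2y$, we have
$$M_2(j)=\sum_i2^iP_i(1,0)\tbinom ji,\qquad M_1(j)=jM_2(j-1)+\sum_ia_i\tbinom ji.$$
Both functions therefore extend to $\Z_2$. As $v_2(\binom ji-\binom{j'}i)\ge v_2(j-j')-\lfloor\log_2i\rfloor$, each of the two sums changes by an element of $2(j-j')\Z_2$ when $j$ is replaced by $j'$. If $M_2$ has a zero, then all its values are even, and the same holds for the term $jM_2(j-1)$.
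\end{proof}

\begin{proof}[Proof of Proposition \ref{congruence}]
Choose powers $H$ of $2$ with $H\to\infty$ and $H\le n/2$. If $\hat n\in\Z$, put $T=n-\hat n$ and require moreover that $v_2(T)^2\le H<2v_2(T)^2$. Choose a multiple $E$ of $H/4$ with $H/4\le n-E\le H/2$. Passing to a subsequence, we may assume that
$$g_\infty(A,B)=\lim g(E+A,H+B)$$
exists in $\Z_2$ for all $A,B\in\Z$. The coefficients of $(\tau/\sigma)^a$ are polynomials in $a$, and $E,H\to0$ in $\Z_2$. So $g_\infty$ satisfies \eqref{band} for all exponents. Let $M_1,M_2$ be as in Lemma \ref{Kummer}. Fix $m$ and $u$, and take $\Pi\equiv M_m\bmod2^u$. Below, congruences are modulo $2^u$ unless stated otherwise, $n$ is sufficiently large, and constants are independent of $n$.

\emph{Step 1: interpolation of a row.} Put
$$\beta(F,f)=\Lambda(F,\tau^Hf,\tau^{-H}\sigma^{2-m}),\qquad L(c)=g(c+1-m-H,\,H+m-2)$$
for $F\in\sigma^n\Z_2[[\sigma]]$, $f\in\sigma^{-n-H}\Z_2[[\sigma]]$ and $n\le c\le n+H+m-1$. Put $\varepsilon=\beta-[\Pi^*]$ and $e=L-\Pi^*$. By \eqref{slope}, \eqref{band} and \eqref{model}, there is a constant $C'$ with
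\begin{equation}
\label{epsilon}
v_2(\varepsilon(\tau^c,\tau^{-a}))\ge d/2-C',
\end{equation}
and this value is zero for $d<0$. Since $(\tau/\sigma)^H\to1$ coefficientwise,
\begin{equation}
\label{local}
\varepsilon\equiv[e]\quad\text{on pairs whose excess is below any given constant.}
\end{equation}
By the definition of $M_m$, we have $e(E+H+c)\equiv0$ for each fixed $c\ge2$. So Lemma \ref{continuation} applies, and $e\equiv0$ except within a constant distance of the two ends of its domain. Consequently:
\begin{itemize}
\item[$(*)$] $\varepsilon(\tau^c,\tau^{-a})\equiv0$ unless $c$ and $a$ are both within a constant $d_0$ of $n$, or both within $d_0$ of $n+H$.
\end{itemize}

\emph{Step 2: $4e(c)\equiv0$ for $c=n+m-1$ and $c=n+H+m-1$.} First let $c=n+m-1$, and put $b=\hat n-1$. By \eqref{local}, for any fixed excess $d$,
\begin{equation}
\label{left}
\varepsilon(\sigma^c,\tau^{-a})\equiv e(c)\Res\sigma^{n-1}\tau^{-a}d\sigma.
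\end{equation}
If $b$ is not a non-negative integer, then $\binom bd$ is odd for some $d>d_0+2$. Then $e(c)\equiv0$ by $(*)$ and \eqref{binom}.

Suppose that $b$ is a non-negative integer. For $j\ge0$ put
$$\omega_j=\tfrac H2\Res\sigma^j\tau^{-H}\log(\sigma/\tau)\,d\sigma.$$
This lies in $\Z_2$, since the $i$-th coefficient of the logarithm lies in $\frac1i\Z_2$. Let $\upsilon=\tau+\tau^2=(e^{4\sigma}-1)/4$. Integration by parts gives
\begin{align*}
\tfrac H2\Res\upsilon^{H/4-1}\tau^{-H}\log(1+\tau)\,d\upsilon
&=2H\Res(1+\tau)^{H/4}\log(1+\tau)\,\tau^{-3H/4-1}d\tau\\
&=\pm4\Big/\tbinom{3H/4}{H/4},
\end{align*}
which is $4$ times a unit. Now $\log(\sigma/\tau)-\log(1+\tau)$ has integral coefficients, and the coefficient of $\sigma^{H/4-1+i}d\sigma$ in $\upsilon^{H/4-1}d\upsilon$ is divisible by $2^i$. So $v_2(\omega_j)\le2$ for some $j$ with $|j-H/4|\le1$. For this $j$ put
$$F_1=\sigma^c=\sigma^T\sigma^{b+m},\quad F_2=\tau^T\sigma^{b+m},\quad f_1=\tau^{-H}\sigma^{-T}\sigma^{j-b},\quad f_2=\tau^{-H}\tau^{-T}\sigma^{j-b}.$$
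By the definitions of $\beta$ and $[\Pi^*]$, the value $\varepsilon(F_1,f_1)$ is an integral multiple of $\Res\sigma^j\tau^{-H}d\sigma$. So by \eqref{slope} and \eqref{epsilon}, both $\varepsilon(F_1,f_1)$ and $\varepsilon(F_2,f_2)$ have valuation at least $H/2-j$ minus a constant. Since $H\ge v_2(T)^2$, we get
$$0\equiv\tfrac H{2T}\bigl(\varepsilon(F_1,f_1)-\varepsilon(F_2,f_2)\bigr)=\varepsilon\bigl(F_1,\tfrac H{2T}(f_1-f_2)\bigr)+\varepsilon\bigl(\tfrac H{2T}(F_1-F_2),f_2\bigr).$$

Only the terms of degree less than $H$ in the series $\frac H{2T}((\sigma/\tau)^{\pm T}-1)$ enter here. They are integral and congruent to those of $\pm\frac H2\log(\sigma/\tau)$, because $T/H\to0$ in $\Z_2$. In particular they are congruent to $0$ in any fixed degree. The poles of $f_1,f_2$ have order far below $n+H$, so only the first alternative in $(*)$ occurs. Hence the second summand is congruent to $0$. In the range of $a$ which occurs, $(*)$, \eqref{slope} and \eqref{left} give
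$$\varepsilon(F_1,\tau^{-a})\equiv e(c)\Res\tau^T\sigma^b\tau^{-a}d\sigma,$$
both sides vanishing for large excess. So the first summand is congruent to $-e(c)\omega_j$, and $4e(c)\equiv0$.

For $c=n+H+m-1$, interchange the roles of the two arguments. In place of \eqref{left} we have
\begin{equation}
\label{right}
\varepsilon(\tau^{c'},\tau^{-H}\sigma^{-n})\equiv e(c)\Res\tau^{c'}\sigma^{-n-H-m}d\sigma
\end{equation}
for any fixed excess. The same proof applies with $b=-\hat n-m$ and
$$F_1=\sigma^T\sigma^{j-b},\quad F_2=\tau^T\sigma^{j-b},\quad f_1=\tau^{-H}\sigma^{-n},\quad f_2=\tau^{-H}\tau^{-T}\sigma^{b+m}.$$

\emph{Step 3: the corner.} Evaluate on the pair $(\sigma^{n+m-1},\tau^{-H}\sigma^{-n})$. The value of $\beta$ is a multiple of $g(n,m-2)$, which is $0$. By $(*)$, \eqref{left} and \eqref{right}, the value of $\varepsilon$ is congruent to an integral combination of the two values of $e$ in Step 2. The value of $[\Pi^*]$ is $\Pi^*(n+m-1)\Res\tau^{-H}\sigma^{-1}d\sigma$, and this residue is a unit by \eqref{binom}. Hence $4\Pi^*(n+m-1)\equiv0$. Since $u$ is arbitrary,
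$$\hat nM_1(\hat n-1)=0,\qquad\hat n(\hat n+1)M_2(\hat n-1)=0.$$
As $\hat n\ne0,-1$, both functions vanish at $\hat n-1$. Lemma \ref{Kummer} then gives $M_1(-2)\in2(\hat n+1)\Z_2$. By Step 1 with $m=1$ and $c=E+H-1$, we have $g_\infty(-1,-1)=-M_1(-2)$.

\emph{Step 4: passage to the diagonal.} Repeat Step 1 for $m=1$, with the two indices of $g$ interchanged and with $E$ in place of $H$. It shows that the column $c\mapsto g(E-1,c-E)$, $n\le c\le n+E$, is congruent to a fixed continuous function of $c\in\Z_2$, except within a constant distance of the ends. The points $c=E+H-1$ and $c=2E-1$ are far from the ends, and both converge to $-1$. Therefore
$$\lim g(E-1,E-1)=\lim g(E-1,H-1)=-M_1(-2)\in2(\hat n+1)\Z_2.\qedhere$$
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{known} and Proposition \ref{upper}, $N_n$ is $n(n^2-1)$ or $2n(n^2-1)$. Suppose that the first case occurs for infinitely many $n$ with $2^j\nmid n(n+1)$. By compactness, some increasing sequence of these converges to an element $\hat n\in\Z_2$ with $2^j\nmid\hat n(\hat n+1)$. In particular $\hat n\ne0,-1$, and $v_2(n+1)$ is eventually equal to $\nu=v_2(\hat n+1)$. Take the arrays $g$ of Proposition \ref{obstruction} and the integers $E$ of Proposition \ref{congruence}. For large $n$, the former says that $g(E-1,E-1)$ has valuation $\nu$, and the latter says that it has valuation at least $\nu+1$. This is a contradiction.
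\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Combine Theorem \ref{main2} and Proposition \ref{classify}.
\end{proof}

\end{document}
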